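\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\st}{\star}
\newcommand{\boR}{\mathbb R}
\newcommand{\boL}{\mathbb L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fR}{\mathfrak R}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sN}{\mathsf N}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\bb}{{\mathsf b}}
\newcommand{\abs}{{\mathsf{abs}}}
\newcommand{\Hot}{\mathsf{Hot}}
\newcommand{\Tors}{\mathsf{Tors}}
\newcommand{\Ctra}{\mathsf{Ctra}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ctrtor}{Ctrtor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cone}{cone}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RHom}{\boR\!\Hom}
\newcommand{\Lot}{\ot^{\boL}}

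\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of MGM duality for dedualizing complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Positselski proved that a dedualizing complex for a weakly proregular
ideal in a commutative ring induces equivalences between the derived
categories of torsion modules and of contramodules, whether bounded
or unbounded, conventional or absolute.
 We give a short self-contained proof of the whole theorem.
 Its algebraic part is reduced to one d\'evissage and the symmetry of
the tensor product.
 Its formal part is reduced to classical derived functors on
the abelian categories of complexes.
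 We also show that the finite-dimensionality condition in
the definition of a dedualizing complex is redundant.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}
\medskip

\setcounter{subsection}{-1}
\subsection{{}}
 The prototype of \emph{Matlis--Greenlees--May} (MGM) \emph{duality}
is the equivalence between divisible $p$-primary abelian groups and
torsion-free $p$-adically complete ones, given by Hom from and tensor
product with the group $\Z[p^{-1}]/\Z$.
 For a finitely generated ideal $I$ in a commutative ring $R$,
the papers~\cite{Mat,GM,AJL,DG,PSY} developed this into an equivalence
between two subcategories of the derived category of $R$-modules.

 Positselski~\cite{Pmgm} recast the duality in terms of two abelian
categories, the category $\Tors$ of $I$-torsion modules and
the category $\Ctra$ of $I$-contramodules.
 The role of $\Z[p^{-1}]/\Z$ passes to a finite complex of torsion
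modules $B$, called a \emph{dedualizing complex}.
 His main theorem~\cite[Theorem~5.10]{Pmgm} says that, when $I$ is
weakly proregular, the derived functors of $\Hom_R(B,{-})$ and
$B\ot_R{-}$ are mutually inverse equivalences
\begin{equation} \label{main-equivalence}
 \sD^\st(\Tors)\simeq\sD^\st(\Ctra),\qquad
 \st=\bb,\ +,\ -,\ \varnothing,\ \abs+,\ \abs-,\ \abs.
\end{equation}
 We reprove this as Theorem~\ref{main}, with the same hypotheses,
the same functors, and all seven symbols.

\subsection{{}}
 The proof in~\cite{Pmgm} has two halves.
 The formal half~\cite[Appendix~B]{Pmgm} builds the derived functors
out of truncated bicomplexes.
 One checks by hand that the construction is independent of choices,
functorial, homotopy invariant, and triangulated, that it descends to
each kind of derived category, and that it respects adjunctions.
 The algebraic half inverts the two adjunction morphisms by separate
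computations.
 The counit requires a description of the compact torsion complexes
and a contravariant duality for
them~\cite[Proposition~5.1 and Theorem~5.7]{Pmgm}.
 The unit requires a passage to the limit over truncated telescope
complexes.

 A second proof~\cite[Corollary~9.7]{Ppt}
derives~\eqref{main-equivalence} from the theory of Auslander and Bass
classes of pseudo-dualizing complexes, and a version for Noetherian
formal schemes appears in~\cite{Pform}.
 Other arguments cover special cases:
\cite[Corollary~3.5]{Pmgm} treats the standard dedualizing complex and
the four conventional symbols, while the tilting theory of~\cite{PS1}
deals with a single object in place of a complex~$B$.

\subsection{{}}
 Our replacement for the algebraic half is as follows.
 Let $K$ be the Koszul complex on generators of~$I$.
 To a complex of torsion modules $M$ we attach the functor
$$
 G_M(X)=K\ot_R\RHom_R(B,\,M\Lot_RX)
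$$
on the derived category of \emph{all} $R$-modules.
 It preserves direct sums, so it is controlled by its value at $X=R$.
 For $M=B$ this gives $G_B(X)\simeq K\ot_RX$, which takes care of
the unit.
 The symmetry $G_B(M)\simeq G_M(B)$ then takes care of the counit,
with no further computation.

\subsection{{}}
 To replace the formal half, we regard a possibly unbounded complex as
a single object of the abelian category of complexes $\sC(\Tors)$
or $\sC(\Ctra)$.
 Ordinary injective and projective resolutions give an equivalence of
\emph{bounded} derived categories
$$
 \sD^\bb(\sC(\Tors))\simeq\sD^\bb(\sC(\Ctra)).
$$
 Killing the contractible complexes on both sides produces the absolute
derived categories, and killing the acyclic ones produces
the conventional derived categories.
 So we only have to match two pairs of thick subcategories.
 Independence of choices, functoriality, and compatibility with
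triangles are inherited from the classical derived functors.

\subsection{{}}
 Several ingredients are known, and we reprove them so that the entire
argument is on the page.
 This applies to all of Section~\ref{prelim-secn}, whose computations
come from~\cite{GM,AJL,Sch,PSY}; for the statements,
compare~\cite[Theorem~1.3, Lemma~5.3, and Remark~5.6]{Pmgm}.
 Koszul complexes serve as test objects already in~\cite{DG,Pmgm}, and
our d\'evissage is the usual one of derived Morita theory.
 The last step of the proof of Theorem~\ref{main} is a way-out argument
in the sense of~\cite[Section~I.7]{Har}.

 The description of the absolute derived category in
Appendix~\ref{abs-appendix} is a variant of the theorem of
Buchweitz, Keller--Vossieck~\cite{KV}, and Rickard~\cite{Ric} on stable
categories, and our proof of it follows Rickard's method.
 Descriptions of this kind appear in~\cite{PS2} for CDG-modules and
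in~\cite[Section~4]{LS} for matrix factorizations.
 What we contribute is the use of this description to transport
the equivalence, together with the argument of
Section~\ref{dedualizing-secn}.

 No result of~\cite{Pmgm} is used.
 We assume the textbook theory of derived categories, including three
facts about unbounded complexes of $R$-modules
(see~\cite{Spa} and~\cite[Tag~079P]{SP}).
 Every complex has a K-projective resolution.
 Every complex has a K-injective resolution with injective terms.
 A strictly full triangulated subcategory of the derived category
$\sD(R)$ that contains $R$ and is closed under direct sums is
the whole of $\sD(R)$.

\Section{Torsion Modules and Contramodules} \label{prelim-secn}

 Throughout, $R$ is a commutative ring, and unadorned $\ot$ and $\Hom$
are taken over~$R$.
 The symbols $\Lot$ and $\RHom$ always refer to $\sD(R)$.

 Let $I$ be the ideal generated by $s_1,\dotsc,s_m\in R$.
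 The Koszul complexes
$K_n=\bigotimes_j(R\xrightarrow{s_j^n}R)$, placed in degrees
$-m,\dotsc,0$, form a projective system whose transition maps act on
the $j$-th factor by~$s_j$ in degree~$-1$ and by~$1$ in degree~$0$.
 We assume that $I$ is \emph{weakly proregular}: the generators are
chosen so that the system $H^i(K_n)$ is pro-zero for each $i\ne0$.
 (A projective system is pro-zero if each of its terms receives a zero
transition map.)
 Put
$$
 K=K_1,\qquad
 C=\varinjlim\nolimits_n\Hom(K_n,R)=
 \bigotimes\nolimits_j(R\to R[s_j^{-1}]).
$$
 Thus $C$ is a complex of flat modules in degrees $0,\dotsc,m$, with
a projection $C\to C^0=R$.
 For $i>0$, the term $C^i$ is a finite direct sum of modules on each
of which some~$s_j$ is invertible.
 The complexes $K[s_j^{-1}]$ and $C[s_j^{-1}]$ are contractible.

 A module $M$ is \emph{torsion} if $M[s_j^{-1}]=0$ for all~$j$; in
this case $C\ot M=M$.
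 A module $P$ is a \emph{contramodule} if $\RHom(R[s_j^{-1}],P)=0$ for
all~$j$, that is, if the maps $(p_n)\mapsto(p_n-s_jp_{n+1})$ are
bijective on $\prod_{n\ge0}P$.
 Neither notion depends on the generators of~$I$
(for the second one, see~\cite[Tag~091Q]{SP}).

 It is immediate from these descriptions that the full subcategories
$\Tors$ and $\Ctra$ of torsion modules and contramodules are closed
under kernels and cokernels, that $\Tors$ is closed under direct sums,
and that $\Ctra$ is closed under products.
 In particular, both are abelian, with exact inclusions into
the category of modules.
 The functor $\Gamma$ of maximal torsion submodule is right adjoint to
the inclusion of $\Tors$, so $\Tors$ has enough injectives.

 A module killed by a power of $I$ is a contramodule, hence so is any
projective limit of such modules.
 This applies to the completion $\widehat F=\varprojlim_nF/I^nF$ of
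any module $F$, and to $\Hom(M,N)$ for a torsion module $M$ and any
module~$N$.
 We put $\fR=\widehat R$.

\begin{lem} \label{koszul}
 Let $Y$ be a complex in\/ $\Tors$ or in\/ $\Ctra$.
 If $H^i(K\ot Y)=0$ for $n-m\le i\le n$, then $H^n(Y)=0$.
 In particular, $Y$ is acyclic if and only if $K\ot Y$ is.
\end{lem}

\begin{proof}
 The complex $K\ot Y$ is obtained from $Y$ by taking in succession
the cones of multiplication by $s_1,\dotsc,s_m$, and all these cones
are complexes in the same category.
 So it suffices to consider one step.
 If the cone of $s_j\colon Y\to Y$ has no cohomology in degrees $n-1$
and~$n$, then $s_j$~is invertible on $H=H^n(Y)$.
 Hence $H\simeq H[s_j^{-1}]$ and $H\simeq\Hom(R[s_j^{-1}],H)$, and
one of these two modules is zero.
\end{proof}

 Weak proregularity enters the proof of the main theorem only through
the next two lemmas.

\begin{lem} \label{torsion}
 The functor\/ $\sD(\Tors)\rarrow\sD(R)$ is fully faithful.
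\end{lem}

\begin{proof}
 For an injective module $E$, the module
$H^i(C\ot E)=\varinjlim_n\Hom(H^{-i}(K_n),E)$ is zero for $i\ne0$ and
equals $\Gamma E$ for $i=0$.
 Since $C$ is a finite complex, $\Gamma E\to C\ot E$ is therefore
a quasi-isomorphism for every complex of injective modules~$E$.

 Let $M$ be a complex in $\Tors$, and let $M\to E$ be a K-injective
resolution over $R$ with injective terms.
 Then $M=C\ot M\to C\ot E$ is a quasi-isomorphism, hence so is
$M\to\Gamma E$.
 For every complex $N$ in $\Tors$ we have
$\Hom(N,\Gamma E)=\Hom(N,E)$.
 This shows first that $\Gamma E$ is K-injective over $\Tors$, and
then that $\Hom_{\sD(\Tors)}(N,M)=\Hom_{\sD(R)}(N,M)$.
\end{proof}

\begin{lem} \label{completion}
 Let $F$ be a free $R$-module. \par
\textup{(a)} The map $K\ot F\rarrow K\ot\widehat F$ is
a quasi-isomorphism. \par
\textup{(b)} The map\/ $\Hom(\widehat F,P)\rarrow\Hom(F,P)$ is
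bijective for every contramodule~$P$.
 Consequently, $\Ctra$ has enough projectives, namely the direct
summands of completions of free modules. \par
\textup{(c)} One has\/ $\Tor_i^R(M,\widehat F)=0$ for every torsion
module $M$ and all $i>0$.
\end{lem}

\begin{proof}
 Since $C$ is the homotopy colimit of the complexes $\Hom(K_n,R)$,
there are exact sequences
$$
 0\to\varprojlim\nolimits_n^1H^{i-1}(K_n\ot F)\to H^i\RHom(C,F)
 \to\varprojlim\nolimits_nH^i(K_n\ot F)\to0.
$$
 The system $H^i(K_n\ot F)=H^i(K_n)\ot F$ is pro-zero for $i\ne0$.
 For $i=0$ it is the system $F/(s_1^n,\dotsc,s_m^n)F$, which has
surjective transition maps.
 Hence $\RHom(C,F)\simeq\widehat F$, and the projection $C\to R$
induces the completion map $F\to\widehat F$.

 The cone of $F\to\widehat F$ is thus an iterated extension of shifts
of $\RHom(C^i,F)$, $1\le i\le m$.
 So it is a finite iterated extension of objects $N$ satisfying
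$N\simeq R[s_j^{-1}]\Lot N$ for some~$j$.
 For any such $N$, torsion module $M$, and contramodule $P$,
\begin{gather*}
 K\ot N=0,\qquad M\Lot N=0, \\
 \RHom(N,P)\simeq\RHom(N,\RHom(R[s_j^{-1}],P))=0.
\end{gather*}
 The three functors $K\ot{-}$, \ $\RHom({-},P)$, and $M\Lot{-}$
therefore invert the map $F\to\widehat F$.
 This gives (a), (b), and~(c), respectively.
\end{proof}

\Section{Dedualizing Complexes} \label{dedualizing-secn}

 Let $B$ be a finite complex of torsion modules.
 The functor $\Phi=B\ot{-}$ takes complexes in $\Ctra$ to complexes in
$\Tors$, and it has the right adjoint $\Psi=\Hom(B,{-})$.
 For a torsion module $M$ with an injective resolution $J$ in $\Tors$,
and a contramodule $P$ with a projective resolution $Q$ in $\Ctra$, put
\begin{gather*}
 \Ext^n(B,M)=H^n(\Psi J)=\Hom_{\sD^\bb(\Tors)}(B,M[n]), \\
 \Ctrtor_n(B,P)=H^{-n}(\Phi Q).
\end{gather*}
 Following~\cite[Section~5]{Pmgm}, we call $B$ \emph{dedualizing} if
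\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item the functors $\Ext^n(B,{-})$ and $\Ctrtor_n(B,{-})$ are zero for
all sufficiently large~$n$;
\item the action of $\fR$ on $B$ induces an isomorphism
$\fR\simeq\bigoplus_{n\in\Z}\Hom_{\sD^\bb(\Tors)}(B,B[n])$;
\item $\Hom(L,B)$ is compact in $\sD(\Tors)$ whenever $L$ is a finite
complex of finitely generated projective $R$-modules with torsion
cohomology.
\end{enumerate}
 Compactness of an object means that Hom from it preserves direct sums.

\begin{lem} \label{key}
 Let $B$ be a dedualizing complex. \par
\textup{(a)} For every $X\in\sD(R)$, the adjunction morphism
$\eta_X\colon X\rarrow\RHom(B,\,B\Lot X)$ becomes an isomorphism after
tensoring with~$K$. \par
\textup{(b)} If $M$ is a complex in\/ $\Tors$ and $K\ot\RHom(B,M)=0$,
then $M$ is acyclic.
\end{lem}

\begin{proof}
 For a complex $M$ in $\Tors$, define a triangulated endofunctor of
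$\sD(R)$ by
$$
 G_M(X)=K\ot\RHom(B,\,M\Lot X)\simeq\RHom(\Hom(K,B),\,M\Lot X).
$$
 If $X$ is represented by a K-projective complex, then
$M\Lot X=M\ot X$ is a complex of torsion modules.
 So Lemma~\ref{torsion} and condition~(iii) for $L=K$ show that $G_M$
preserves direct sums.

 Part~(a): by Lemma~\ref{torsion} and condition~(ii), the morphism
$\eta_R$ is isomorphic to the completion map $R\to\fR$.
 By Lemma~\ref{completion}(a), the morphism
$K\ot\eta_X\colon K\ot X\to G_B(X)$ is thus invertible for $X=R$.
 Both sides are triangulated functors preserving direct sums, so it is
invertible for all~$X$.

 Part~(b): the hypothesis says that $G_M(R)=0$, so $G_M=0$.
 By part~(a) and the symmetry of the tensor product,
$$
 K\ot M\simeq G_B(M)\simeq G_M(B)=0.
$$
 Now Lemma~\ref{koszul} shows that $M$ is acyclic.
\end{proof}

\begin{prop} \label{criterion}
 Let $B$ be a dedualizing complex, $Q$ a bounded above complex of
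projective objects in\/ $\Ctra$, and $J$ a bounded below complex of
injective objects in\/ $\Tors$.
 Then a morphism of complexes $f\colon\Phi Q\rarrow J$ is
a quasi-isomorphism if and only if its adjoint
$g\colon Q\rarrow\Psi J$ is.
\end{prop}

\begin{proof}
 The natural morphisms
\begin{equation} \label{comparison}
 B\Lot Q\rarrow\Phi Q\qquad\text{and}\qquad\Psi J\rarrow\RHom(B,J)
\end{equation}
are isomorphisms in $\sD(R)$.
 For the first one this follows from Lemma~\ref{completion}(b,\,c).
 For the second one it follows from Lemma~\ref{torsion}, as
$H^n(\Psi J)=\Hom_{\sD(\Tors)}(B,J[n])$.
 Under these identifications, $g=\RHom(B,f)\circ\eta_Q$.
 Indeed, if $B'\to B$ is a projective resolution over $R$, then both
sides are represented by the map $Q\to\Hom(B',J)$ adjoint to
$B'\ot Q\to B\ot Q\to J$.
 So Lemma~\ref{key}(a) gives
$$
 K\ot\cone(g)\simeq K\ot\RHom(B,\cone(f)).
$$
 By Lemma~\ref{koszul}, the left side vanishes exactly when $\cone(g)$
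is acyclic.
 By Lemma~\ref{key}(b), the right side vanishes exactly when $\cone(f)$
is acyclic.
\end{proof}

 The following remark and example are not needed for the proof of
the main theorem.

\begin{rem} \label{redundant}
 Condition~(iii) implies condition~(i).
 Indeed, by the proof of Lemma~\ref{torsion}, the right adjoint of
$\sD(\Tors)\to\sD(R)$ takes a K-injective complex of injective modules
$E$ to $\Gamma E\simeq C\ot E$, so it preserves direct sums.
 Hence $L=\Hom(K,B)$ is compact in $\sD(R)$, that is, isomorphic to
a finite complex of finitely generated projective
modules~\cite[Tag~07LT]{SP}.
 Let $J$ and $Q$ be resolutions of a torsion module $M$ and
a contramodule $P$, as in the definition of $\Ext$ and $\Ctrtor$.
 The isomorphisms~\eqref{comparison} use none of (i--iii), and they give
$$
 K\ot\Psi J\simeq\RHom(L,M),\qquad K\ot\Phi Q\simeq L[m]\Lot P.
$$
 The cohomology of these complexes lies in a finite interval
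independent of $M$ and~$P$.
 By Lemma~\ref{koszul}, the same is true of $\Psi J$ and $\Phi Q$.
\end{rem}

\begin{ex}
 Dedualizing complexes exist (cf.~\cite[Example~5.8]{Pmgm}).
 Let $E$ be an injective resolution of $R$, and put
$B=\tau_{\le m}\Gamma E$, so that $B\simeq C$ in $\sD(R)$.
 For $L$ as in~(iii), the complexes $\Hom(L,R)[s_j^{-1}]$ are
contractible.
 Hence $\Hom(L,B)\simeq\Hom(L,R)\ot C\simeq\Hom(L,R)$, which is
compact in $\sD(R)$ and so in $\sD(\Tors)$.
 This proves~(iii), and hence~(i).
 Since $\RHom(C,C^i)=0$ for $i>0$, we have
$\RHom(C,C)\simeq\RHom(C,R)\simeq\fR$, with $\id_C$ corresponding
to~$1$.
 The map in~(ii) becomes an $R$-linear endomorphism of $\fR$ fixing~$1$,
which is the identity by Lemma~\ref{completion}(b).
\end{ex}

\Section{MGM Duality Theorem} \label{main-secn}

 Let $B$ be a dedualizing complex.
 By~(i) and the finiteness of the complex $B$, there is an integer
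$d\ge0$ such that $\Ext^n(B,{-})$ and $\Ctrtor_n(B,{-})$ vanish
for $|n|>d$.

 Fix a symbol $*\in\{\bb,+,-,\varnothing\}$, and let
$\sA=\sC^*(\Tors)$ and $\sB=\sC^*(\Ctra)$ be the abelian categories
of correspondingly bounded complexes.
 For an injective object $E\in\Tors$, the complex
$E\xrightarrow{\id}E$ in degrees $i-1$ and~$i$ represents the exact
functor $M\mapsto\Hom(M^i,E)$ on~$\sA$.
 Every $M\in\sA$ embeds into a product of such complexes, with one
factor for each $i$ such that $M^i\ne0$, and this product lies in~$\sA$.
 So $\sA$ has enough injectives, and their terms are injective
in $\Tors$.
 Dually, $\sB$ has enough projectives, and their terms are projective
in $\Ctra$.

 A complex $X$ over $\sA$ or $\sB$ is a bicomplex of modules $X^{j,i}$.
 We call its terms $X^{j,\bullet}$ the \emph{rows}, and the complexes
$X^{\bullet,i}$ the \emph{columns}.
 A morphism is a quasi-isomorphism if and only if it is one on every
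column.

 Let $\Phi$ and $\Psi$ act on bicomplexes column by column.
 Since $B$ is finite, they preserve the boundedness condition on rows.
 A morphism or a homotopy of complexes over $\sA$ or $\sB$ is a family
of morphisms or homotopies of columns commuting with the row
differentials.
 So $\Phi$ and $\Psi$ remain adjoint as triangulated functors between
the homotopy categories $\Hot(\sB)$ and $\Hot(\sA)$.
 Applying them to injective and projective resolutions gives the usual
derived functors
$$
 \boR\Psi\colon\sD^+(\sA)\rarrow\sD^+(\sB),\qquad
 \boL\Phi\colon\sD^-(\sB)\rarrow\sD^-(\sA).
$$
 The columns of an injective resolution of $M\in\sA$ are injective
resolutions of the modules $M^i$, and dually for $P\in\sB$.
 Hence
\begin{equation} \label{termwise}
 H^n\boR\Psi(M)=\bigl(\Ext^n(B,M^i)\bigr)_{i\in\Z},\qquad
 H^{-n}\boL\Phi(P)=\bigl(\Ctrtor_n(B,P^i)\bigr)_{i\in\Z}.
\end{equation}
 In words, these objects of $\sB$ and $\sA$ are obtained by applying
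an additive functor to the complex $M$ or $P$ term by term.
 They vanish for $|n|>d$.

\begin{prop} \label{bounded}
 The functors\/ $\boR\Psi$ and\/ $\boL\Phi$ restrict to mutually
inverse triangulated equivalences\/ $\sD^\bb(\sA)\simeq\sD^\bb(\sB)$.
\end{prop}

\begin{proof}
 By~\eqref{termwise}, both functors preserve boundedness of cohomology.
 Represent objects of $\sD^\bb(\sA)$ by bounded below complexes of
injectives $J$, and objects of $\sD^\bb(\sB)$ by bounded above
complexes of projectives~$Q$.
 The isomorphisms
\begin{align*}
 \Hom_{\sD(\sA)}(\Phi Q,J)&=\Hom_{\Hot(\sA)}(\Phi Q,J) \\
 &\simeq\Hom_{\Hot(\sB)}(Q,\Psi J)=\Hom_{\sD(\sB)}(Q,\Psi J)
\end{align*}
make $\boL\Phi$ left adjoint to $\boR\Psi$.
 The unit at $Q$ is the adjoint of an injective resolution
$\Phi Q\to J$, and the counit at $J$ is the adjoint of a projective
resolution $Q\to\Psi J$.
 Both are quasi-isomorphisms by Proposition~\ref{criterion}, applied to
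each column.
\end{proof}

 Let $M\to J$ be any right resolution in $\sA$ whose rows have
injective terms.
 It maps to an injective resolution of $M$ in $\sA$ by a morphism that
is a homotopy equivalence on each column.
 So $\boR\Psi(M)$ is represented by the bicomplex $\tau_{\le d}\Psi J$,
which has finitely many rows.
 Dually, $\boL\Phi(P)$ is represented by $\tau_{\ge-d}\Phi Q$ for any
left resolution $Q\to P$ in $\sB$ whose rows have projective terms.
 The total complexes
\begin{equation} \label{functors}
 \Tot\boR\Psi(M)=\Tot\tau_{\le d}\Hom(B,J),\qquad
 \Tot\boL\Phi(P)=\Tot\tau_{\ge-d}(B\ot Q)
\end{equation}
are precisely the ones that define the functors denoted by
$\RHom_R(B,{-})$ and $B\Lot_R{-}$ in~\cite[Theorem~5.10]{Pmgm}.

\begin{thm} \label{main}
 Let $R$ be a commutative ring, $I\subset R$ a weakly proregular
finitely generated ideal, and $B$ a dedualizing complex for~$I$.
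 For each of the symbols\/ $\st=\bb$, $+$, $-$, $\varnothing$,
$\abs+$, $\abs-$, $\abs$, the formulas~\eqref{functors} define
mutually inverse triangulated equivalences
$$
 \sD^\st(\Tors)\simeq\sD^\st(\Ctra).
$$
\end{thm}

\begin{proof}
 Let $\sN_\sA\subset\sD^\bb(\sA)$ be the thick subcategory generated by
those objects of $\sA$ that are contractible complexes, and define
$\sN_\sB$ likewise.
 By Proposition~\ref{quotient}, the functor $\Tot$ identifies
$\sD^\bb(\sA)/\sN_\sA$ with $\sD^{\abs*}(\Tors)$, and
$\sD^\bb(\sB)/\sN_\sB$ with $\sD^{\abs*}(\Ctra)$.

 For $M\in\sA$, the object $\boR\Psi(M)$ is an iterated extension of
the objects $H^j\boR\Psi(M)[-j]$, \ $|j|\le d$.
 If $M$ is contractible, then so is each $H^j\boR\Psi(M)$
by~\eqref{termwise}, because additive functors preserve
contractibility.
 Thus $\boR\Psi(\sN_\sA)\subset\sN_\sB$, and in the same way
$\boL\Phi(\sN_\sB)\subset\sN_\sA$.
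 So the equivalences of Proposition~\ref{bounded} descend to mutually
inverse equivalences
$$
 \sD^{\abs*}(\Tors)\simeq\sD^{\abs*}(\Ctra),
$$
given by~\eqref{functors}.
 This proves the theorem for the absolute symbols.

 The category $\sD^*$ is the quotient of $\sD^{\abs*}$ by the acyclic
complexes, so it remains to see that both equivalences preserve
acyclicity.
 Fix $n\in\Z$ and put $h(M)=H^n\Tot\boR\Psi(M)$ for $M\in\sA$.
 The functor~$h$ takes short exact sequences to sequences exact in
the middle.
 It vanishes on finite acyclic complexes, since they are zero in
$\sD^{\abs*}(\Tors)$.
 By~\eqref{termwise} and the iterated extension above, it also vanishes
on any complex $M$ such that $M^i=0$ for $|i-n|\le d$.
 For an acyclic complex $M$, each successive quotient of the filtration
$$
 0\subset\tau_{\le n-d-1}M\subset\tau_{\le n+d+1}M\subset M
$$
is of one of these two kinds.
 Hence $h(M)=0$.
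 As $n$ was arbitrary, $\Tot\boR\Psi(M)$ is acyclic.
 The same argument applies to $\Tot\boL\Phi$.
\end{proof}

\appendix
\Section{Absolute Derived Categories} \label{abs-appendix}

 Let $\sE$ be an abelian category, $*\in\{\bb,+,-,\varnothing\}$, and
$\sC=\sC^*(\sE)$.
 Passage to the total complex is a triangulated functor
$\Tot\colon\Hot^\bb(\sC)\to\Hot^*(\sE)$.
 The total complexes of short exact sequences in $\sC$ generate a thick
subcategory of $\Hot^*(\sE)$, whose objects are called
\emph{absolutely acyclic}; they are acyclic in the usual sense.
 The Verdier quotient by this subcategory is the \emph{absolute derived
category} $\sD^{\abs*}(\sE)$.

 In $\Hot^\bb(\sC)$, every exact complex is an iterated extension of
shifts of short exact sequences.
 Indeed, if $X=(X^0\to X^1\to X^2\to\dotsb)$ is exact and $Z=X^1/X^0$,
then the cone of $(X^0\to X^1\to Z)\rarrow X$ is homotopy equivalent to
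the shorter exact complex $(Z\to X^2\to\dotsb)$.
 So $\Tot$ induces a triangulated functor
$\sD^\bb(\sC)\to\sD^{\abs*}(\sE)$.
 Taking $X$ with a single column, we also see that finite acyclic
complexes in $\sE$ are absolutely acyclic.

\begin{prop} \label{quotient}
 Let\/ $\sN\subset\sD^\bb(\sC)$ be the thick subcategory generated by
those objects of\/ $\sC$ that are contractible complexes.
 Then\/ $\Tot$ induces a triangulated equivalence from\/
$\sQ=\sD^\bb(\sC)/\sN$ to\/ $\sD^{\abs*}(\sE)$.
\end{prop}

\begin{proof}
 Clearly $\Tot$ kills $\sN$, so it is defined on~$\sQ$.
 The natural functor $\iota\colon\sC\to\sQ$ is additive and kills
contractible complexes, so it factors through $\Hot^*(\sE)$.
 For a morphism $f\colon M\to N$ in $\sC$, the exact sequence
$$
 0\rarrow M\rarrow N\oplus\cone(\id_M)\rarrow\cone(f)\rarrow0
$$
shows that $\iota(\cone f)$ is a cone of $\iota(f)$.
 In particular, $\iota(M[1])\simeq(\iota M)[1]$, and the complexes
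killed by~$\iota$ form a thick subcategory of $\Hot^*(\sE)$.
 This subcategory contains the total complex of any short exact sequence
$M'\to M\to M''$, since that complex has the contractible subcomplex
$\Tot(M'\xrightarrow{\id}M')$ with the contractible quotient
$\Tot(M''\xrightarrow{\id}M'')$.
 Therefore $\iota$~inverts the morphisms with absolutely acyclic cones,
and it induces a functor
$$
 \iota\colon\sD^{\abs*}(\sE)\rarrow\sQ\qquad\text{with}\quad
 \Tot\circ\,\iota=\id.
$$

 This functor is essentially surjective.
 Indeed, every $M\in\sC$ embeds into the contractible complex
$\cone(\id_M)$, so every $X\in\sD^\bb(\sC)$ has a bounded below
resolution by contractible objects of~$\sC$.
 Truncating it in a large degree~$n$, we represent $X$ by a finite
complex all of whose terms except the last one, $Z$, are contractible.
 Then $X\simeq(\iota Z)[-n]\simeq\iota(Z[-n])$ in~$\sQ$.

 It follows that $\Tot\colon\sQ\to\sD^{\abs*}(\sE)$ is full, essentially
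surjective, and kills no nonzero object.
 To see that it is faithful, suppose that $\Tot u=0$ for
$u\colon X\to Y$, and let $v$ be the map from $Y$ to a cone of~$u$.
 Then $\Tot v$ is a split monomorphism, so by fullness $\Tot(wv)=\id$
for some~$w$.
 The cone of $wv$ is killed by $\Tot$, hence is zero.
 So $wv$ is invertible, and $vu=0$ gives $u=0$.
\end{proof}

\bigskip
\end{document}
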